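\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\interior}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Gq}{\tilde{\mathbf G}_q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
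\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of uniform congruence counting]{A short proof of uniform
congruence counting in Schottky and continued fractions semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sarkar's uniform congruence counting theorem for Zariski
dense Schottky semigroups in $\SO(n,1)$ and continued fractions semigroups in
$\SL_2(\C)$, with an error term that does not depend on the modulus. We estimate the
congruence transfer operators using the $L^2$ norm of a Lipschitz maximal function.
A single variance identity then gives contraction at every frequency, and replaces
both the Dolgopyat operators and the $L^2$-flattening argument of the earlier proofs.
Apart from classical facts, the only inputs are strong approximation and the
expansion theorem of Salehi Golsefidy--Varj\'u.
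\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We count the elements of a thin semigroup $\Gamma$ which lie in a large norm ball and
in a prescribed congruence class. We work in the two settings of Sarkar \cite{Sar21}.
In each of them $\Gamma$ acts on the upper half space $\Hn$, with base point
$o=(0,\dots,0,1)$ and boundary $\R^{n-1}\cup\{\infty\}$.

In the \emph{Schottky semigroup setting}, $n\ge2$, the group $\mathbf G$ is the special
orthogonal group of $x_1^2+\dots+x_n^2-x_{n+1}^2$, and $G=\mathbf G(\R)^\circ$. We are
given integers $0\le N_1\le N_0$ and disjoint closed balls $D_1,\dots,D_{2N_0}$ in the
boundary. As in \cite{Sar21}, coordinates are chosen so that the balls lie in
$\R^{n-1}$. For $j\le N_0$, an element $g_j\in G$ carries the exterior of $D_{j+N_0}$
onto the interior of $D_j$, and $g_{N_0+j}=g_j^{-1}$ for $j\le N_1$. The semigroup
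$\Gamma$ is generated by $g_1,\dots,g_{N_0+N_1}$. We assume that it is Zariski dense and
that the generators have lifts $\tilde g_j\in\tilde{\mathbf G}(\Z)$, where
$\tilde{\mathbf G}$ is the simply connected cover of $\mathbf G$. For $\gamma\in\Gamma$,
let $\tilde\gamma$ be the product of these lifts along the reduced word for $\gamma$.
Put $\cO=\Z$.

In the \emph{continued fractions semigroup setting}, $\tilde{\mathbf G}=\SL_2$ and
$\mathscr A\subset\N+i\Z$ is a finite set of digits. The semigroup $\Gamma$ is generated
by the products
\[
\mathsf g_a\mathsf g_{a'}\quad(a,a'\in\mathscr A),\qquad\text{where}\quad
\mathsf g_a=\begin{pmatrix}0&1\\1&a\end{pmatrix}.
\]
If $\mathscr A\subset\N$, put $(n,G,\cO)=(2,\SL_2(\R),\Z)$. Otherwise put
$(n,G,\cO)=(3,\SL_2(\C),\Z[i])$. Again we assume that $\Gamma$ is Zariski dense, and we
put $\tilde\gamma=\gamma$.

Write $\Gq=\tilde{\mathbf G}(\cO/q\cO)$ and let $\pi_q$ be reduction modulo $q$. Let
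$\Lambda\subset\R^{n-1}$ be the set of accumulation points of $\Gamma o$. Let $\delta$ be
the abscissa of convergence of $\sum_{\gamma\in\Gamma}e^{-sd(o,\gamma o)}$. By Bowen's
formula (\cite{Bow79}, \cite[Chapter 4]{MU03}), $\delta$ is also the Hausdorff dimension
of $\Lambda$. We measure $g\in G$ by
\begin{equation}\label{eq:norm}
\|g\|^2=2\cosh d(o,go).
\end{equation}
Lipschitz constants always refer to the Euclidean metric.

\begin{theorem}\label{thm:main}
There are $\epsilon\in(0,\delta)$ and $q_0\in\N$ with the following property. Let
$\gamma_0\in\Gamma\cup\{e\}$ and let $F\colon\Hn\cup\R^{n-1}\to\R$ be bounded and
Lipschitz. Then there is a constant $C_0$ such that for all square-free $q\in\cO$ coprime
to $q_0$, all $\sigma\in\Gq$ and all $R\ge1$,
\[
\sum_{\substack{\gamma\in\Gamma,\ \pi_q(\tilde\gamma)=\sigma\\
\|\gamma\gamma_0\|\le R\|\gamma_0\|}}F(\gamma\gamma_0o)
=C_0\frac{R^{2\delta}}{\#\Gq}
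+O\bigl(R^{2(\delta-\epsilon)}(\|F\|_\infty+\Lip(F))\bigr).
\]
The implied constant depends only on $\Gamma$ and $\gamma_0$. We have $C_0>0$ if
$F|_\Lambda$ is nonnegative and not identically zero. If $F$ is locally constant near
$\Lambda$, then $\Lip(F)$ may be replaced by $\Lip(F|_{\R^{n-1}})$ for
$R\ge R_0(F,\gamma_0)$.
\end{theorem}

Let $\Gamma_q=\{\gamma\in\Gamma:\pi_q(\tilde\gamma)=e\}$. The choice $F=1$,
$\gamma_0=e$, $\sigma=e$ gives the following.

\begin{corollary}
There is $C_0>0$ such that, uniformly in square-free $q\in\cO$ coprime to $q_0$ and in
$R\ge1$,
\[
\#\{\gamma\in\Gamma_q:\|\gamma\|\le R\}
=C_0\frac{R^{2\delta}}{\#\Gq}+O\bigl(R^{2(\delta-\epsilon)}\bigr).
\]
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} relates to earlier work as follows.
\begin{enumerate}
\item It contains \cite[Theorem 1.1]{Sar21}. There $F$ must be locally constant near
$\Lambda$, and the error term has a further factor $\#(\cO/q\cO)^C$. The case $n=2$ is
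due to Magee--Oh--Winter \cite{MOW19}, building on Lalley \cite{Lal89},
Bourgain--Gamburd--Sarnak \cite{BGS11} and Oh--Winter \cite{OW16}. One of their
motivations was the work of Bourgain--Kontorovich on Zaremba's conjecture \cite{BK14}.
\item The statement in \cite{Sar21} asserts $C_0>0$ with no condition on $F$. Since the
sum is linear in $F$, some sign condition has to be understood.
\item The normalization \eqref{eq:norm} is the one used in \cite[Section 14]{Sar21}. On
$\SL_2$ it is the Frobenius norm. On $\SO(n,1)$ the Frobenius norm of the
$(n+1)\times(n+1)$ matrix $g$ is $(\|g\|^4+n-3)^{1/2}$. The count for that norm follows
by substitution, with $R^\delta$ and $R^{\delta-\epsilon}$ in place of $R^{2\delta}$ and
$R^{2(\delta-\epsilon)}$.
\item We use that $q$ is square-free only through the expansion input,
Theorem~\ref{thm:GV}. The proof applies unchanged to other moduli whenever that input is
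available for them.
\end{enumerate}
\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm:main}}
The Dirichlet series of the count is a sum of powers of a congruence transfer operator
$M_s$. The task is to show that $M_{\delta+ib}$ contracts, uniformly in $q$. The proofs in
\cite{OW16,MOW19,Sar21}, and the recent one for groups with cusps in \cite{Sar26}, use
two separate constructions. For large $|b|$ they use the invariant cones and auxiliary
operators of Dolgopyat \cite{Dol98}, as developed in \cite{Nau05,Sto11}. For bounded
$|b|$ they decompose into new vectors, approximate by convolutions of length about
$\log|q|$, and prove an $L^2$-flattening lemma using quasirandomness of $\Gq$.

We use one argument for both ranges. The function $\Phi=M_{\delta+ib}^mH$ is a weighted
average of branches $H_w$, indexed by the words $w$ of length $m$. Therefore
$\|H\|_2^2-\|\Phi\|_2^2$ is exactly the variance of the branches. This variance cannot be
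small compared with $\|\Phi\|_2^2$, for the following reasons.
\begin{itemize}
\item If $b\ne0$, then on a cylinder of size $(1+|b|)^{-1}$ each branch is nearly a
constant vector times the phase $|g_w'|^{ib}$. For suitable pairs of words these phases
make a definite angle in $L^2$.
\item If $b=0$, branches which nearly agree produce an almost invariant vector in
$\ell^2(\Gq)$. By expansion, such a vector is almost constant.
\end{itemize}
In both cases the error is controlled by the $L^2$ norm of
\[
H^\sharp(x)=\sup_{y\ne x}\frac{|H(x)-H(y)|}{|x-y|}.
\]
This norm satisfies a Lasota--Yorke inequality whose weak term is $\|H\|_2$. We thus get a
closed system of two linear inequalities for $\|H\|_2$ and $\|H^\sharp\|_2$, and it
contracts. Together these two norms also dominate the supremum norm, so no passage from
$L^2$ to pointwise bounds is needed. Finally, the operators act on half balls and not
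just on $\Lambda$, which makes the formula for the Dirichlet series exact.

Several of these ideas have antecedents. Working in $L^2$ at scale $1/|b|$, with a norm
depending on $b$, is due to Dolgopyat. That a locally constant unitary twist does no harm
was observed in \cite{OW16}; see also \cite{MN20}. For smooth invariant measures, Sobolev
norms have been used in place of cones in \cite{Tsu08,Fau11,CF26}. The function
$H^\sharp$ is a maximal function of Calder\'on \cite{Cal72}, and is related to Haj\l asz's
Sobolev spaces on metric spaces \cite{Haj96}. Integrated oscillation seminorms for
transfer operators go back at least to Keller \cite{Kel85}. Dyatlov--Jin \cite{DJ18}
obtain a gain on each cell from the strict convexity of a Hilbert norm. Dougall
\cite{Dou19} and, for Schottky surfaces, Soares \cite{Soa21} derive spectral gaps from
the absence of almost invariant vectors, without quasirandomness. Soares also shows that
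expansion is needed only near $s=\delta$. The groups in Lemma~\ref{lem:zariski} are a
variant of the return trajectory subgroups of \cite{Sar20,Sar21}. Our contribution is to
combine the norm $\|H^\sharp\|_2$ with the variance identity. We use no result from these
papers.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} lists what the two settings have in common, and
Section~\ref{sec:dyn} constructs the invariant measure. The spectral bounds are stated in
Section~\ref{sec:op} and reduced to a variance bound in Section~\ref{sec:red}. That bound
is proved for $b=0$ in Section~\ref{sec:zero} and for $b\ne0$ in
Section~\ref{sec:nonzero}. Section~\ref{sec:count} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Constants implied by $\ll$, $\asymp$ and $O$ depend only on $\Gamma$ and its defining
data, unless we say otherwise. In particular they do not depend on $q$, on $b$, or on the
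length of a word.

Write $\hgt(x)$ for the last coordinate of $x\in\Hn\cup\R^{n-1}$. An element $g\in G$ with
$g\infty\ne\infty$ acts as an inversion centred at its \emph{pole} $p_g=g^{-1}\infty$,
followed by a Euclidean isometry \cite[Chapter 3]{Bea83}. Hence there is
$r_g=r_{g^{-1}}>0$ such that
\begin{equation}\label{eq:mobius}
|g'(x)|=\frac{r_g}{|x-p_g|^2},\quad
|gx-gy|=\frac{r_g|x-y|}{|x-p_g|\,|y-p_g|},\quad
\hgt(gx)=|g'(x)|\hgt(x).
\end{equation}
For $z\in\Hn$ we put
\begin{equation}\label{eq:Q}
Q(z)=2\cosh d(o,z)=\frac{1+|z|^2}{\hgt(z)}.
\end{equation}

Index the generators of $\Gamma$ by \emph{letters} $1,\dots,N$. In each setting we will
define a symmetric relation $\alpha\to j$ on letters, read ``$\alpha$ precedes $j$''. A
\emph{word} is a nonempty string $w=\alpha_1\cdots\alpha_k$ with
$\alpha_1\to\dots\to\alpha_k$. We put $|w|=k$, and write $w\to j$ if $\alpha_k\to j$. Let
$g_w=g_{\alpha_1}\cdots g_{\alpha_k}$, let $\tilde g_w$ be the corresponding product of
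lifts, and abbreviate $p_w=p_{g_w}$ and $r_w=r_{g_w}$.

\begin{lemma}\label{lem:coding}
In both settings there are such a relation, closed balls $D_1,\dots,D_N\subset\R^{n-1}$
and $c>0$ with the following properties.
\begin{enumerate}
\item Every element of $\Gamma\setminus\{e\}$ equals some $g_w$, and distinct words give
distinct isometries. We have $1\to2$, and $j\to j$ for all $j$. For all $j,j'$ there is
$\alpha$ with $j\to\alpha\to j'$.
\item We have $g_\alpha\infty\in D_\alpha$, and $g_\alpha D_j\subset\interior D_\alpha$
whenever $\alpha\to j$. In particular $g_w\infty\in D_\alpha$ if $w$ begins with $\alpha$.
\item The poles $p_w$ are bounded, and $\dist(p_w,D_j)\ge c$ whenever $w\to j$.
\item Every letter is preceded by two letters $\alpha_1,\alpha_2$ such that
$|p_{w_1}-p_{w_2}|\ge c$ for all words $w_1,w_2$ of length at least $2$ ending in
$\alpha_1,\alpha_2$ respectively.
\end{enumerate}
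\end{lemma}

We verify the lemma in the next two subsections.

\subsection{Schottky semigroup setting}
Here $N=N_0+N_1$. Define $\bar\alpha\in\{1,\dots,2N_0\}$ by $|\alpha-\bar\alpha|=N_0$, and
let $\alpha\to j$ mean $j\ne\bar\alpha$. The words are then the reduced words. The
generator $g_\alpha$ maps the exterior of $D_{\bar\alpha}$ onto the interior of
$D_\alpha$. This gives (2) and, by ping-pong, the first sentence of (1). The same argument
for $g_w^{-1}$ gives $p_w\in D_{\bar\alpha}$ when $w$ ends in $\alpha$. Since the balls are
disjoint, (3) follows, and so does the inequality in (4) for any two distinct letters.

Zariski density forces $N_0\ge2$, so $1\to2$. Either $N_1=0$ and no pair of letters is
forbidden, or $N\ge3$ and each letter forbids at most one other. This gives the rest of
(1), and shows that every letter is preceded by two distinct letters.

\subsection{Continued fractions semigroup setting}
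The letters are the pairs of digits, and $\alpha\to j$ always holds. Zariski density
forces $\#\mathscr A\ge2$. Let $U=\{\xi\in\C:|\xi-\frac12|<\frac12\}$ and take
$D_j=\overline U$ for all $j$. When $n=2$, intersect all sets with $\R$.

The map $\mathsf g_a\xi=1/(\xi+a)$ sends $\{\Re\xi>0\}$ into $U$. It sends
$\{\Re\xi\ge0\}$ into $\overline U\setminus\{0\}\subset\{\Re\xi>0\}$. So
$K=\bigcup_{a,a'}\mathsf g_a\mathsf g_{a'}\overline U$ is a compact subset of $U$. Since
$\mathsf g_{a'}\infty=0$, we get (2). The discs $U+a$ are disjoint, hence so are the
subsets $\mathsf g_aU$ of $U$, and ping-pong gives (1). If $w$ has digits
$a_1,\dots,a_k$, then by induction
\[
-p_w=a_k+\mathsf g_{a_{k-1}}\cdots\mathsf g_{a_1}(0)\in a_k+\overline U .
\]
So $p_w$ is bounded and $\Re p_w\le-1$, which gives (3). If $|w|\ge2$ then
$-p_w\in a_k+K$. The compact sets $a+K$ are disjoint, so (4) holds for any two letters
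with different last digits. This completes the proof of Lemma~\ref{lem:coding}.

When $n=3$ we need Zariski density in $\SL_2(\C)$ regarded as a real group. This follows
from Zariski density over $\C$, so the hypothesis may be read in either sense. Indeed, let
$\mathfrak h\ne0$ be the Lie algebra of the real Zariski closure of $\Gamma$. The complex
subspaces $\mathfrak h+i\mathfrak h$ and $\mathfrak h\cap i\mathfrak h$ are
$\Ad\Gamma$-invariant. So $\mathfrak h$ is either $\mathfrak{sl}_2(\C)$ or a real form of
it. In the second case $\tr\Ad\gamma=(\tr\gamma)^2-1$ is real for all $\gamma\in\Gamma$.
But if $a=k+il\in\mathscr A$ is not real, then $\tr\mathsf g_a^2=(k^2-l^2+2)+2ikl$. Its
real and imaginary parts are both nonzero, as $l^2-k^2\not\equiv2\pmod4$. So its square is
not real.

\section{The dynamical system}\label{sec:dyn}

Let $X_j\subset\Hn\cup\R^{n-1}$ be the closed half ball over $D_j$, and let $X$ be the
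formal disjoint union of the $X_j$. For $x\in X_j$, write $w\to x$ if $w\to j$. In that
case Lemma~\ref{lem:coding}(2) lets us regard $g_wx$ as a point of $X_\alpha$, where
$\alpha$ is the first letter of $w$. Lipschitz constants on $X$ are computed on each $X_j$
separately.

\subsection{Hyperbolicity}
The following estimates will be used throughout, often without reference.

\begin{lemma}\label{lem:hyp}
There are $\theta\in(0,1)$ and $C>1$ such that, whenever $w\to j$, we have on $X_j$
\[
|g_w'|\asymp r_w,\qquad\Lip(\log|g_w'|)\ll1,\qquad\Lip(g_w)\ll r_w,\qquad
C^{-|w|}\le r_w\ll\theta^{|w|}.
\]
Moreover $r_{vw}\asymp r_vr_w$ whenever $vw$ is a word. The series $\sum_wr_w^s$ has
abscissa of convergence $\delta$, and $0<\delta<\infty$.
\end{lemma}

\begin{proof}
The first three estimates follow from \eqref{eq:mobius} and Lemma~\ref{lem:coding}(3). The
chain rule then gives $r_{vw}\asymp r_vr_w$, and hence $r_w\ge C^{-|w|}$. Fix a point
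$z_j\in X_j\cap\Hn$ for each $j$. By \eqref{eq:mobius} and \eqref{eq:Q},
$Q(g_wz_j)\asymp1/r_w$ when $w\to j$. This identifies the abscissa. It also shows that
$r_w\to0$ as $|w|\to\infty$, since the $g_w$ are distinct elements of a discrete group.
Together with $r_{vw}\ll r_vr_w$, this gives exponential decay. Finally, the number of
words of length $k$ lies between $2^k$ and $N^k$, so $0<\delta<\infty$.
\end{proof}

\subsection{Thermodynamics}
For $f\in C(X)$, put
$\cL f(x)=\sum_{\alpha\to x}|g_\alpha'(x)|^\delta f(g_\alpha x)$. We include the classical
construction of its eigendata.

\begin{lemma}\label{lem:rpf}
There are a probability measure $\nu$ on $X$ and a Lipschitz function $h\asymp1$ with
$\cL^*\nu=\nu$, $\cL h=h$ and $\nu(h)=1$. For every $j$ we have $\nu(X_j)>0$ and
\begin{equation}\label{eq:mass}
\sum_{|w|=k,\ w\to j}r_w^\delta\asymp1\qquad(k\ge1).
\end{equation}
\end{lemma}

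\begin{proof}
The Schauder--Tychonoff theorem gives a probability measure $\nu$ with
$\cL^*\nu=\lambda\nu$ for some $\lambda>0$. By Lemma~\ref{lem:coding}(1) we have
$\cL^2\mathbf 1_{X_j}>0$, so $\nu(X_j)>0$. Put $W_k=\sum_{|w|=k}r_w^\delta$. Every word can
be extended by one letter so as to precede a given point. Hence
$W_k\ll\cL^{k+1}1\ll\cL^k1\ll W_k$, and integration against $\nu$ gives
$W_k\asymp\lambda^k$.

Since $C^{-|w|}\le r_w\ll1$, the series $\sum r_w^s$ would converge for some $s<\delta$ if
$\lambda<1$, and would diverge for some $s>\delta$ if $\lambda>1$. So $\lambda=1$ and
$\cL^k1\asymp1$, which is \eqref{eq:mass}. By Lemma~\ref{lem:hyp} the functions $\cL^k1$
are uniformly Lipschitz. Take for $h$ a uniform limit point of their Ces\`aro averages.
\end{proof}

Put $d\mu=h\,d\nu$ and, for $w\to x$,
\[
P_w(x)=|g_w'(x)|^\delta\,h(g_wx)/h(x).
\]
Then $P_w\asymp r_w^\delta$ and $\Lip(P_w)\ll r_w^\delta$. For every $m\ge1$ and every
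Borel function $f\ge0$, Lemma~\ref{lem:rpf} gives
\begin{equation}\label{eq:markov}
\sum_{|w|=m,\ w\to x}P_w(x)=1,\qquad
\int\sum_{|w|=m,\ w\to x}P_w(x)f(g_wx)\,d\mu(x)=\int f\,d\mu .
\end{equation}

\subsection{Limit set}
Let $\Lambda_j$ be the support of $\nu|_{X_j}$.

\begin{lemma}\label{lem:limit}
\leavevmode
\begin{enumerate}
\item We have $\Lambda_\alpha\subset\interior D_\alpha$ and
$\Lambda=\bigcup_\alpha\Lambda_\alpha$. If $z\in\Hn$ and $w$ begins with $\alpha$, then
$\dist(g_wz,\Lambda_\alpha)\ll_z\theta^{|w|}$.
\item No nonzero linear combination of $1,y_1,\dots,y_{n-1},|y|^2$ vanishes on a nonempty
relatively open subset of $\Lambda_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cL^*\nu=\nu$, for each $k$ the set $\Lambda_\alpha$ is the union of the sets
$g_w\Lambda_j$ with $|w|=k$, $w$ beginning with $\alpha$, and $w\to j$. These sets have
height and diameter $O(\theta^k)$. So $\Lambda_\alpha\subset D_\alpha$, and then
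$\Lambda_\alpha\subset\interior D_\alpha$ by Lemma~\ref{lem:coding}(2). For
$y\in\Lambda_j$ and $w\to j$, formula \eqref{eq:mobius} and $|z-p_w|\ge\hgt(z)$ give
$|g_wz-g_wy|\ll_zr_w$. This proves (1).

The map $y\mapsto\R(2y,|y|^2-1,|y|^2+1)$ intertwines the boundary action of $G$ with the
standard representation on $\R^{n+1}$. Let $V_j$ be the span of the image of $\Lambda_j$.
If $\alpha\to j$ then $g_\alpha V_j\subset V_\alpha$. By Lemma~\ref{lem:coding}(1) all
$V_j$ have the same dimension, so these inclusions are equalities. As $\alpha\to\alpha$,
we get $V_j=g_\alpha^{-1}V_\alpha=V_\alpha$. Thus all $V_j$ equal one nonzero
$\Gamma$-invariant subspace, which is $\R^{n+1}$ by Zariski density. A nonempty open
subset of $\Lambda_\alpha$ contains some $g_w\Lambda_j$, so its image also spans
$\R^{n+1}$. This is (2).
\end{proof}

\section{Congruence transfer operators and the main estimate}\label{sec:op}

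Let $|\cdot|$ denote the norm of $\ell^2(\Gq)$ for the counting measure, and let $\rho$ be
the left regular representation. For a word $w$, put
$\rho_w=\rho(\pi_q(\tilde g_w))^{-1}$. Thus $\rho_{vu}=\rho_u\rho_v$ and
$(\rho_w\phi)(e)=\phi(\pi_q(\tilde g_w))$.

\begin{definition}[Congruence transfer operator]
For $s\in\C$ and $H\colon X\to\ell^2(\Gq)$, put
\[
M_sH(x)=\sum_{\alpha\to x}P_\alpha(x)\,|g_\alpha'(x)|^{s-\delta}\,\rho_\alpha H(g_\alpha x).
\]
\end{definition}

The power $M_s^m$ is given by the same formula, with the sum taken over words of length
$m$. Write $\|\cdot\|_2$ for the norm in $L^2(\mu)$. For continuous $H$ and $x\in X_j$, put
\[
H^\sharp(x)=\sup_{y\in X_j\setminus\{x\}}\frac{|H(x)-H(y)|}{|x-y|}.
\]
This function is lower semicontinuous. Let $\mathcal B_q$ be the space of continuous $H$
with $\|H^\sharp\|_2<\infty$. For $b\in\R$ we always write $B=1+|b|$, and we put
\[
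\|H\|_{(b)}=\|H\|_2+B^{-1}\|H^\sharp\|_2 .
\]
For $x,z\in X_j$ we have $|H(z)|\ll|H(x)|+H^\sharp(x)$. Integration in $x$ gives
\begin{equation}\label{eq:sup}
\|H\|_\infty\ll B\,\|H\|_{(b)} .
\end{equation}
By \eqref{eq:sup} and Fatou's lemma, $\mathcal B_q$ is a Banach space.

We say that $H$ has \emph{mean zero} if $\int\sum_{\sigma}H(x)(\sigma)\,d\mu(x)=0$. This
says that $H$ is orthogonal to the constant functions on $X\times\Gq$. By
\eqref{eq:markov}, $M_\delta$ preserves this property.

\begin{theorem}\label{thm:spectral}
\leavevmode
\begin{enumerate}
\item There are $q_0,k\in\N$ such that $\|M_\delta^kH\|_{(0)}\le\frac12\|H\|_{(0)}$ for all
square-free $q$ coprime to $q_0$ and all $H\in\mathcal B_q$ of mean zero.
\item For every $b_0>0$ there is $k\in\N$ such that
$\|M_{\delta+ib}^kH\|_{(b)}\le\frac12\|H\|_{(b)}$ for all $|b|\ge b_0$, all $q\ne0$ and all
$H\in\mathcal B_q$.
\end{enumerate}
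\end{theorem}

\section{Reduction of Theorem \ref{thm:spectral} to a variance bound}\label{sec:red}

We begin with a Lasota--Yorke inequality.

\begin{lemma}\label{lem:LY}
Let $m\ge1$ and $B\ge1$. For $|w|=m$, let $\chi_w$ be scalar functions on $\{x:w\to x\}$
with $|\chi_w|\ll1$ and $\Lip(\chi_w)\ll B$. Put
\[
\mathcal TH(x)=\sum_{|w|=m,\ w\to x}P_w(x)\chi_w(x)\rho_wH(g_wx).
\]
Then $\|\mathcal TH\|_2\ll\|H\|_2$ and
$\|(\mathcal TH)^\sharp\|_2\ll B\|H\|_2+\theta^m\|H^\sharp\|_2$.
\end{lemma}

\begin{proof}
Let $x,y\in X_j$ and $w\to j$. Then $P_w(y)\ll P_w(x)$, and
\begin{align*}
|(P_w\chi_w)(x)-(P_w\chi_w)(y)|&\ll BP_w(x)\,|x-y|,\\
|H(g_wx)-H(g_wy)|&\ll\theta^mH^\sharp(g_wx)\,|x-y|.
\end{align*}
Therefore
\[
(\mathcal TH)^\sharp(x)\ll\sum_{|w|=m,\ w\to x}P_w(x)\bigl(B|H|+\theta^mH^\sharp\bigr)(g_wx).
\]
By Cauchy--Schwarz and \eqref{eq:markov}, averaging with the weights $P_w$ does not
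increase $L^2(\mu)$ norms. Both claims follow.
\end{proof}

The lemma applies to $M_{\delta+ib}^m$, with $\chi_w=|g_w'|^{ib}$. It also shows that $M_s$
is an entire family of bounded operators on $\mathcal B_q$. Applied to a multiple of
$|g_w'|^{ib}(|g_w'|^{s-\delta-ib}-1)$, it gives, in the operator norm,
\begin{equation}\label{eq:perturb}
\|M_{\delta+ib}^m\|_{(b)}\ll1,\qquad
\|M_s^m-M_{\delta+ib}^m\|_{(b)}\ll_m|s-\delta-ib|\quad\text{if }|s-\delta-ib|\le1 .
\end{equation}

Now fix $b$, $m$ and $H$. For $|w|=m$ and $w\to x$, put
\begin{gather*}
H_w(x)=|g_w'(x)|^{ib}\rho_wH(g_wx),\qquad
\Phi(x)=M_{\delta+ib}^mH(x)=\sum_{|w|=m,\ w\to x}P_w(x)H_w(x),\\
E_w(x)=|H_w(x)-\Phi(x)|+\theta^mB^{-1}H^\sharp(g_wx).
\end{gather*}
Set $E_w(x)=0$ if $w$ does not precede $x$. Since $|H_w(x)|=|H(g_wx)|$, expanding the
square and using \eqref{eq:markov} gives the \emph{variance identity}
\begin{equation}\label{eq:variance}
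\int\sum_{|w|=m,\ w\to x}P_w(x)\,|H_w(x)-\Phi(x)|^2\,d\mu(x)=\|H\|_2^2-\|\Phi\|_2^2 .
\end{equation}

\begin{proposition}\label{pro:key}
There are $q_0,\ell\in\N$ such that for all $m>\ell$ we have
\[
\|\Phi\|_2^2\ll\sum_{|w|=m}r_w^\delta\,\|E_w\|_2^2
\]
in each of the following cases:
\begin{enumerate}
\item $b=0$, $q$ is square-free and coprime to $q_0$, and $H$ has mean zero;
\item $|b|\ge b_0>0$. In this case the implied constant may depend on $b_0$.
\end{enumerate}
\end{proposition}

The essential point is that the implied constant does not depend on $m$.

\begin{proof}[Proof that Proposition \ref{pro:key} implies Theorem \ref{thm:spectral}]
We treat both cases at once. Recall that $r_w^\delta\asymp P_w$. By the proposition,
\eqref{eq:variance} and \eqref{eq:markov}, there is $A_1>0$ independent of $m$ such that
\[
\|\Phi\|_2^2\le A_1\bigl(\|H\|_2^2-\|\Phi\|_2^2+\theta^{2m}B^{-2}\|H^\sharp\|_2^2\bigr).
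\]
Define $c\in(0,\frac12)$ by $(1-2c)^2=A_1/(1+A_1)$. Together with Lemma~\ref{lem:LY}, we
obtain
\begin{align*}
\|\Phi\|_2&\le(1-2c)\|H\|_2+\theta^mB^{-1}\|H^\sharp\|_2,\\
B^{-1}\|\Phi^\sharp\|_2&\le A_2\bigl(\|H\|_2+\theta^mB^{-1}\|H^\sharp\|_2\bigr),
\end{align*}
with $A_2$ also independent of $m$. Put $\kappa=c/A_2$, and fix $m>\ell$ with
$(1+c)\theta^m\le(1-c)\kappa$. Adding $\kappa$ times the second inequality to the first
gives
\[
\|\Phi\|_2+\kappa B^{-1}\|\Phi^\sharp\|_2
\le(1-c)\bigl(\|H\|_2+\kappa B^{-1}\|H^\sharp\|_2\bigr).
\]
So $M_{\delta+ib}^m$ contracts a norm which is equivalent to $\|\cdot\|_{(b)}$, uniformly
in $b$ and $q$. Iterating gives the theorem.
\end{proof}

\section{Zariski density and the zero frequency}\label{sec:zero}

Here we prove case (1) of Proposition~\ref{pro:key}. Let $\mathbf G'=\tilde{\mathbf G}$ if
$\cO=\Z$, and let $\mathbf G'$ be the restriction of scalars of $\SL_2$ from $\Q(i)$ to
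$\Q$ if $\cO=\Z[i]$. In all cases $\mathbf G'$ is a connected, simply connected
$\Q$-group, $\tilde g_w\in\mathbf G'(\Z)$, and the Lie algebra of $\mathbf G'(\R)$ is the
simple real Lie algebra $\mathfrak{so}(n,1)$.

Call a word $u$ a \emph{loop} if it begins with the letter $1$ and $u\to1$. A
concatenation of loops is a loop. Put
\[
S_\ell=\{\tilde g_{u_1}\tilde g_{u_2}^{-1}:u_1,u_2\text{ are loops of length }\ell\}.
\]

\begin{lemma}\label{lem:zariski}
For all large $\ell$, the group $\langle S_\ell\rangle$ is Zariski dense in $\mathbf G'$.
\end{lemma}

\begin{proof}
Appending the letter $1$ shows that $S_\ell\subset S_{\ell+1}$. Prepending a loop $t$
shows that $\tilde g_tS_\ell\tilde g_t^{-1}\subset S_{\ell+|t|}$. So the Lie algebras of
the Zariski closures of $\langle S_\ell\rangle$ increase with $\ell$. For large $\ell$
they equal a fixed $\mathfrak h\subset\mathfrak{so}(n,1)$, and
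$\Ad(g_t)\mathfrak h=\mathfrak h$ for every loop $t$.

Each generator $g_\alpha$ either equals $g_1^{-1}$, or equals $g_1^{-1}g_{1\alpha}$ with
$1\alpha$ a loop. Thus $\Gamma$ normalizes $\mathfrak h$, and $\mathfrak h$ is an ideal by
Zariski density. Finally, $\#S_\ell\ge2^{\ell-1}$, while the finite subgroups of
$\GL_d(\Z)$ have bounded order for fixed $d$. So $\langle S_\ell\rangle$ is infinite for
large $\ell$. Hence $\mathfrak h\ne0$, and so $\mathfrak h=\mathfrak{so}(n,1)$.
\end{proof}

We now quote the arithmetic input, which is also the one used in \cite{Sar21}. It combines
strong approximation \cite[Theorem 5.4]{Nor87} with \cite[Theorem 1]{GV12}.

\begin{theorem}\label{thm:GV}
Let $\mathbf G'\subset\GL_d$ be a connected, simply connected, semisimple $\Q$-group. Let
$S\subset\mathbf G'(\Z)$ be a finite symmetric set generating a Zariski dense subgroup.
Then there is $q_0\in\N$ such that, for square-free $q\in\N$ coprime to $q_0$, the set
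$\pi_q(S)$ generates $\mathbf G'(\Z/q\Z)$, and the resulting Cayley graphs form a family
of expanders.
\end{theorem}

Fix $\ell\ge2$ as in Lemma~\ref{lem:zariski}, and let $q_0$ be given by
Theorem~\ref{thm:GV} for $S=S_\ell$. For $\phi\in\ell^2(\Gq)$, let $\bar\phi$ be its
orthogonal projection to the constants. By the discrete Cheeger inequality, for all
square-free $q\in\cO$ coprime to $q_0$,
\begin{equation}\label{eq:expansion}
|\phi-\bar\phi|\ll\max_{\gamma\in S_\ell}|\rho(\pi_q(\gamma))\phi-\phi|
=\max_{u_1,u_2}|\rho_{u_1}\phi-\rho_{u_2}\phi|,
\end{equation}
where $u_1,u_2$ range over the loops of length $\ell$. When $\cO=\Z[i]$, one first pulls
$\phi$ back to $\mathbf G'(\Z/q'\Z)=\SL_2(\cO/q'\cO)$. Here $q'$ is the product of the
distinct rational primes below the prime factors of $q$. It is square-free, coprime to
$q_0$ and divisible by $q$, and $\SL_2(\cO/q'\cO)\to\Gq$ is onto.

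\begin{proof}[Proof of Proposition \ref{pro:key}(1)]
Fix a word $v\to1$ of length $m-\ell$ and a point $x_1\in X_1$. Put
$\phi=\rho_vH(g_vx_1)$. Let $u$ range over the words of length $\ell$ beginning with $1$,
and put $\mathcal E_v=\sum_u\|E_{vu}\|_2^2$. If $u\to x$ then $g_ux\in X_1$, so
\[
|H_{vu}(x)-\rho_u\phi|=|H(g_vg_ux)-H(g_vx_1)|\ll\theta^{m-\ell}H^\sharp(g_{vu}x).
\]
As $\ell$ is fixed, it follows that
\begin{equation}\label{eq:close}
|\Phi(x)-\rho_u\phi|\ll E_{vu}(x)\qquad\text{whenever }u\to x.
\end{equation}
In particular, for loops $u_1,u_2$ of length $\ell$ and $x\in X_1$,
\[
|\rho_{u_1}\phi-\rho_{u_2}\phi|\ll E_{vu_1}(x)+E_{vu_2}(x).
\]
Squaring, integrating over $X_1$ and using \eqref{eq:expansion}, we get
$|\phi-\bar\phi|^2\ll\mathcal E_v$.

Every $x\in X$ is preceded by at least one of the words $u$, and
$\rho_u\bar\phi=\bar\phi$. So \eqref{eq:close} now gives
$\|\Phi-\bar\phi\|_2^2\ll\mathcal E_v$. Since $\Phi$ has mean zero,
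$\|\Phi\|_2\le\|\Phi-\bar\phi\|_2$. Thus $\|\Phi\|_2^2\ll\mathcal E_v$ for every $v$.
Multiply by $r_v^\delta\asymp r_{vu}^\delta$, sum over $v$, and use \eqref{eq:mass}.
\end{proof}

\section{Non-integrability and nonzero frequencies}\label{sec:nonzero}

Here we prove case (2) of Proposition~\ref{pro:key}. The following lemma plays the role of
both the local non-integrability condition and the non-concentration property of
\cite{Sar21}.

\begin{lemma}\label{lem:angle}
Let $0<t_0<t_1$. There is $c\in(0,1)$ such that, for all words $u_1,u_2\to j$ and all
$b\in\R$ with $t_0\le|b|\,|p_{u_1}-p_{u_2}|\le t_1$,
\[
\left|\int_{X_j}|g_{u_1}'|^{ib}\,|g_{u_2}'|^{-ib}\,d\nu\right|\le(1-c)\,\nu(X_j).
\]
\end{lemma}

\begin{proof}
Write $p=p_{u_1}$ and $p_{u_2}=p+\tau\omega$, with $\tau>0$ and $|\omega|=1$. Put
$t=b\tau$. For $y\in D_j$,
\[
\frac{|y-p_{u_2}|^2}{|y-p_{u_1}|^2}=1+\tau f(y),\qquad\text{where}\quad
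f(y)=\frac{\tau-2\langle\omega,y-p\rangle}{|y-p|^2}.
\]
By \eqref{eq:mobius}, the integrand is a unimodular constant times $e^{i\psi}$, where
\[
\psi=t\,\tau^{-1}\log(1+\tau f).
\]
Extend this definition to $\tau=0$ by $\psi=tf$. By Lemma~\ref{lem:coding}(3), the points
$p$ and $p+\tau\omega$ lie in a fixed compact set $Y\subset\R^{n-1}$ disjoint from $D_j$.
The set of all parameters $(p,\omega,\tau,t)$ with $p,p+\tau\omega\in Y$, $|\omega|=1$,
$\tau\ge0$ and $t_0\le|t|\le t_1$ is compact. The function $\psi$ is jointly continuous in
these parameters and $y$. So it suffices to show that
$|\int_{X_j}e^{i\psi}\,d\nu|<\nu(X_j)$ for each choice of parameters.

If equality holds, then $e^{i\psi}$ is constant on $\Lambda_j$, so $\psi$ is locally
constant there. As $\psi$ is a strictly monotone function of $f$, the function $f$ equals
some constant $f_0$ on a nonempty open subset of $\Lambda_j$. On that subset the nonzero
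polynomial $\tau-2\langle\omega,y-p\rangle-f_0|y-p|^2$ vanishes. This contradicts
Lemma~\ref{lem:limit}(2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:key}(2)]
Constants in this proof may depend on $b_0$.

We first decompose $\mu$ at scale $1/B$. Let $\mathcal V$ be the set of words $v$ such
that $r_v\le1/B$ and no shorter nonempty prefix of $v$ has this property. By
Lemma~\ref{lem:hyp}, $\mathcal V$ is finite and $r_v\asymp1/B$ for $v\in\mathcal V$. For
Borel $f\ge0$ we have
\[
\int f\,d\nu=\sum_{v\in\mathcal V}\ \sum_{j:\,v\to j}\ \int_{X_j}|g_v'|^\delta\,f\circ g_v\,d\nu .
\]
Indeed, since $\cL^*\nu=\nu$, this holds with the set of letters in place of $\mathcal V$,
and the sum is unchanged when a word is replaced by all its one-letter extensions. Call
the pairs $I=(v,j)$ in this sum \emph{cells}. Let $\nu_I$ be the image under $g_v$ of the
probability measure $\nu|_{X_j}/\nu(X_j)$. Then
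\begin{equation}\label{eq:cells}
\mu\asymp B^{-\delta}\sum_I\nu_I .
\end{equation}

Fix a letter $\alpha$, and let $\alpha_1,\alpha_2\to\alpha$ be as in
Lemma~\ref{lem:coding}(4). Let $w_1,w_2$ be words of length $m$ ending in
$\alpha_1,\alpha_2$ respectively. Put $\chi_k=|g_{w_k}'|^{ib}$ for $k=1,2$. Consider a
cell $I=(v,j)$ such that $v$ begins with $\alpha$. We have $p_{w_kv}=g_v^{-1}p_{w_k}$, and
the pole of $g_v^{-1}$ is $g_v\infty\in D_\alpha$. So \eqref{eq:mobius} and
Lemma~\ref{lem:coding}(3),(4) give
\[
|p_{w_1v}-p_{w_2v}|
=\frac{r_v\,|p_{w_1}-p_{w_2}|}{|p_{w_1}-g_v\infty|\,|p_{w_2}-g_v\infty|}\asymp\frac1B .
\]
Since $|b|/B\asymp1$, Lemma~\ref{lem:angle} applies to $u_k=w_kv$. By the chain rule it
says that
\[
\left|\int\chi_1\overline{\chi_2}\,d\nu_I\right|\le1-c .
\]
Write $\|\cdot\|_I$ for the norm in $L^2(\nu_I)$. It follows that for all
$\phi_1,\phi_2\in\ell^2(\Gq)$,
\begin{equation}\label{eq:angle}
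\|\chi_1\phi_1-\chi_2\phi_2\|_I^2\ge|\phi_1|^2+|\phi_2|^2-2(1-c)|\phi_1||\phi_2|
\ge c\,|\phi_1|^2 .
\end{equation}

Choose $x_I\in g_vX_j$ and take $\phi_k=\rho_{w_k}H(g_{w_k}x_I)$. The set $g_vX_j$ has
diameter $O(1/B)$. So for $x$ in this set,
\[
|H_{w_k}(x)-\chi_k(x)\phi_k|=|H(g_{w_k}x)-H(g_{w_k}x_I)|
\ll\theta^mB^{-1}H^\sharp(g_{w_k}x).
\]
Hence $\|\Phi-\chi_k\phi_k\|_I\ll\|E_{w_k}\|_I$ for $k=1,2$. By \eqref{eq:angle} and the
triangle inequality,
\[
\|\Phi\|_I\le\|\Phi-\chi_1\phi_1\|_I+|\phi_1|\ll\|E_{w_1}\|_I+\|E_{w_2}\|_I .
\]
Square, sum over the cells for which $v$ begins with $\alpha$, and use \eqref{eq:cells}.
This gives
\[
\int_{X_\alpha}|\Phi|^2\,d\mu\ll\|E_{w_1}\|_2^2+\|E_{w_2}\|_2^2 .
\]
By \eqref{eq:mass}, the sum of $r_w^\delta$ over the words of length $m$ with a given last
letter is $\asymp1$. To finish, multiply the last inequality by
$r_{w_1}^\delta r_{w_2}^\delta$, sum over $w_1$ and $w_2$, and then sum over $\alpha$.
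\end{proof}

This completes the proof of Theorem~\ref{thm:spectral}.

\section{From the spectral bounds to the count}\label{sec:count}

In this section $q$ is square-free and coprime to $q_0$. We also allow the empty word,
which acts as the identity and precedes every point. For a real Lipschitz function $F$ on
$X$, put $\|F\|_{\Lip}=\|F\|_\infty+\Lip(F)$ and
\[
J(F)=\int F(x)\,(1+|x|^2)^{-\delta}\,d\nu(x).
\]

\begin{proposition}\label{pro:count}
There is $\epsilon\in(0,\delta)$ with the following property. For each $z\in X$ with
$\hgt(z)>0$ there is $c(z)>0$ such that, for all $F$, $q$, $\sigma\in\Gq$ and $T\ge1$,
\[
\mathcal N(T):=\sum_{\substack{w\to z,\ \pi_q(\tilde g_w)=\sigma\\Q(g_wz)\le T}}F(g_wz)
=c(z)J(F)\frac{T^\delta}{\#\Gq}+O_z\bigl(\|F\|_{\Lip}T^{\delta-\epsilon}\bigr).
\]
\end{proposition}

\begin{proof}
By linearity we may assume that $F\ge0$ and $\|F\|_{\Lip}\le1$. Implied constants may
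depend on $z$. Put $f_s(x)=F(x)(1+|x|^2)^{-s}/h(x)$. By \eqref{eq:mobius} and
\eqref{eq:Q}, for $\Re s>\delta$ we have
\[
Z(s):=\sum_{\substack{w\to z\\\pi_q(\tilde g_w)=\sigma}}\frac{F(g_wz)}{Q(g_wz)^s}
=\hgt(z)^sh(z)\sum_{k\ge0}\bigl(M_s^k(f_s\mathbf 1_\sigma)\bigr)(z)(e).
\]
The function $s\mapsto f_s\mathbf 1_\sigma\in\mathcal B_q$ is entire, and
$\|f_s\mathbf 1_\sigma\|_{(b)}\ll1$ when $|s-\delta-ib|\le1$.

\medskip\noindent\textit{Step 1: continuation near $\delta$.}
Write $\mathbf 1_\sigma=(\#\Gq)^{-1}\mathbf 1+\phi_0$, where $\phi_0\perp\mathbf 1$ and
$|\phi_0|\le1$. The functions with values in $\mathbf 1^\perp$ have mean zero, and they
form a closed subspace invariant under every $M_s$. By Theorem~\ref{thm:spectral}(1) and
\eqref{eq:perturb}, a fixed power of $M_s$ has norm at most $\frac34$ on this subspace
when $|s-\delta|\le2b_0$. Here $b_0>0$ is small and independent of $q$. So the
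contribution of $\phi_0$ to $Z$ is holomorphic and $O(1)$ on this disc.

The other contribution is $(\#\Gq)^{-1}$ times the series for $q=1$. In that case
$M_\delta1=1$, and $M_\delta$ has spectral radius less than $1$ on the functions of mean
zero, by Theorem~\ref{thm:spectral}(1). Analytic perturbation theory for a simple isolated
eigenvalue \cite[Section VII.1]{Kat95} gives, for $s$ near $\delta$ and $k\ge1$,
\[
M_s^k=\lambda(s)^k\Pi_s+\mathcal R_s^k .
\]
Here $\lambda(s)$, $\Pi_s$ and $\mathcal R_s$ are holomorphic, $\lambda(\delta)=1$,
$\Pi_\delta f=\mu(f)$, and $\mathcal R_s^k$ decays exponentially, uniformly in $s$.
Differentiating $\mu(M_s^k1)$ at $s=\delta$ gives
\[
k\lambda'(\delta)+O(1)=\int\sum_{|w|=k,\ w\to x}P_w(x)\log|g_w'(x)|\,d\mu(x)
\le k\log\theta+O(1),
\]
so $\lambda'(\delta)<0$. Sum the geometric series and shrink $b_0$ if necessary. We find
that $Z(s)-A/(s-\delta)$ is holomorphic and $O(1)$ for $|s-\delta|\le2b_0$, where
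\[
A=\frac{\hgt(z)^\delta h(z)}{|\lambda'(\delta)|}\cdot\frac{J(F)}{\#\Gq}.
\]

\medskip\noindent\textit{Step 2: continuation away from $\delta$.}
Apply Theorem~\ref{thm:spectral}(2) with this $b_0$, together with \eqref{eq:perturb}. We
obtain $0<\eta<\min(b_0,\delta,1)$, independent of $q$, such that a fixed power of $M_s$
has $\|\cdot\|_{(b)}$-norm at most $\frac34$ whenever $|b|\ge b_0$ and
$|s-\delta-ib|\le\eta$. On these discs the series for $Z$ converges uniformly, and
$Z(s)\ll B$ by \eqref{eq:sup}. Together with Step 1, this shows that $Z(s)-A/(s-\delta)$
is holomorphic and $O(1+|s|)$ in the strip $|\Re s-\delta|\le\eta$.

\medskip\noindent\textit{Step 3: inversion.}
Put $\mathcal N_2(T)=\int_0^T(T-t)\,\mathcal N(t)\,dt$. Perron's formula and a shift of the
contour to $\Re s=\delta-\eta$ give
\[
\mathcal N_2(T)=\frac1{2\pi i}\int_{\Re s=\delta+\eta}\frac{Z(s)\,T^{s+2}}{s(s+1)(s+2)}\,ds
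=\frac{A\,T^{\delta+2}}{\delta(\delta+1)(\delta+2)}+O(T^{\delta+2-\eta}).
\]
Let $\Delta$ be the forward difference operator with step $Y=\frac14T^{1-\eta/3}$. Since
$\mathcal N$ is nondecreasing,
\[
\Delta^2\mathcal N_2(T-2Y)\le Y^2\mathcal N(T)\le\Delta^2\mathcal N_2(T).
\]
It follows that
\[
\mathcal N(T)=\frac A\delta T^\delta+O\bigl(YT^{\delta-1}+Y^{-2}T^{\delta+2-\eta}\bigr)
=\frac A\delta T^\delta+O(T^{\delta-\eta/3}).
\]
Take $\epsilon=\eta/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $z_0=\gamma_0o$ and $T=R^2\|\gamma_0\|^2$. The norm condition then reads
$Q(\gamma z_0)\le T$. By Lemma~\ref{lem:limit}(1) there is $k\ge1$ such that, for every
word $u$ of length $k$, the point $z_u=g_uz_0$ lies in the half ball of the first letter of
$u$. The words of length less than $k$ contribute $O_{\gamma_0}(\|F\|_\infty)$ to the sum.
Every other word is uniquely of the form $wu$ with $|u|=k$ and $w\to z_u$. For such a word
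the congruence condition reads $\pi_q(\tilde g_w)=\sigma\pi_q(\tilde g_u)^{-1}$. Applying
Proposition~\ref{pro:count} at each $z_u$ gives the asymptotic formula, with
\[
C_0=\|\gamma_0\|^{2\delta}J(F)\sum_{|u|=k}c(z_u).
\]
The claim about the sign of $C_0$ holds because $\Lambda$ is the union of the supports
$\Lambda_j$.

Finally, suppose that $F$ is locally constant near $\Lambda$. Let $F^\flat$ be the
composition of the vertical projection onto $\R^{n-1}$ with $F|_{\R^{n-1}}$. Then
$\|F^\flat\|_\infty\le\|F\|_\infty$ and $\Lip(F^\flat)=\Lip(F|_{\R^{n-1}})$. Moreover
$F^\flat=F$ on a small half ball around each point of $\Lambda$. So $J(F^\flat)=J(F)$, and
by Lemma~\ref{lem:limit}(1) we have $F(\gamma z_0)=F^\flat(\gamma z_0)$ for all but
finitely many $\gamma$, say $L$ of them. Replacing $F$ by $F^\flat$ changes the sum by at
most $2L\|F\|_\infty$. This is absorbed in the error term once
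$R^{2(\delta-\epsilon)}\ge L$.
\end{proof}

\end{document}
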